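# Free-surface flows of a heat-conducting inviscid gas: existence, the low Mach number limit, and its sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Zeng proved a priori estimates for the free surface problem of a heat-conducting inviscid flow at zero Mach number, as a step towards the low Mach number limit. We construct the solutions of their problem in any smooth bounded domain and any dimension. We prove that each solution is, on its whole time interval, the limit of compressible Euler–Fourier flows as the Mach number $\epsilon$ tends to $0$. Temperature variations may be large, and data within $O(\epsilon^2)$ of the limit give convergence at rate $\epsilon^2$. We then prove that the exponent $2$ is sharp. For every $\alpha<2$ there are data within $O(\epsilon^\alpha)$ of a stable equilibrium, in every $C^k$, whose free surfaces become unbounded in a fixed Sobolev norm in a time tending to $0$. The Taylor sign condition holds uniformly throughout. The cause is a parametric resonance between sound and surface waves.

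## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be smooth, bounded and connected, with boundary $\Gamma$ and outer normal $N$. An ideal gas has flow map $\eta(t,y)$, velocity $u=\eta_t$, temperature $\theta$, pressure $P=1+\epsilon^2q$ and density $P/\theta$. Put $F=(\partial\eta^i/\partial y^j)$, $J=\det F$ and $\nabla_\eta=F^{-T}\nabla$. The Euler–Fourier system for $U=(\eta,q,\theta)$ is $\Phi(U)=0$, where

$$
\begin{aligned}
\Phi_1&=u_t+\theta P^{-1}\nabla_\eta q-\mathsf g(\eta),\\
\Phi_2&=(1-\beta)\epsilon^2q_t+P\operatorname{div}_\eta u-\Delta_\eta\theta,\\
\Phi_3&=P\theta^{-1}\theta_t-\beta\epsilon^2q_t-\Delta_\eta\theta .
\end{aligned}\tag{1.1}
$$

Here $\beta=1-c_v/c_p\in(0,1)$, and $\mathsf g$ is a smooth external force, possibly zero. The conductivity and the outside temperature are normalized to $1$. The boundary conditions and the Taylor sign condition are

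$$
q=0,\qquad \theta=1,\qquad a:=-J^{-1}\partial_Nq>0\qquad\text{on }\Gamma. \tag{1.2}
$$

For $\epsilon=0$ and $\mathsf g=0$ this is the problem of Luo and Zeng [10]:
$$D_tu+\theta\nabla q=0,\qquad \operatorname{div}u=\Delta\theta,\qquad D_t\theta=\theta\Delta\theta.$$

A *state* is a $U\in C^\infty([0,T]\times\bar\Omega)$ satisfying (1.2) and $J,\theta,P>0$. A *solution* is a state with $\Phi(U)=0$. Injectivity of $\eta$ plays no role below, and it persists under $C^1$-small changes.

For $\epsilon>0$ the data are $(\eta,u,q,\theta)(0)$. For $\epsilon=0$ they are $(\eta,u,\theta)(0)$, subject to $\Phi_2(0)=0$. In that case, given $\Phi_1=\Phi_3=0$, the equation $\partial_t\Phi_2=0$ is the Dirichlet problem

$$
-\operatorname{div}_\eta(\theta\nabla_\eta q)=\operatorname{tr}(\nabla_\eta u)^2-(\operatorname{div}\mathsf g)(\eta)+\Delta_\eta(\theta\Delta_\eta\theta)-2\nabla_\eta u:\nabla^2_\eta\theta-\Delta_\eta u\cdot\nabla_\eta\theta,\qquad q|_\Gamma=0 .
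$$

In both cases smooth data determine the Taylor series of $U$ at $t=0$. The data are *admissible* if $J,\theta,P,a>0$ at $t=0$ and this series satisfies $q=0$, $\theta=1$ on $\Gamma$ to all orders. These conditions are necessary for a solution to exist.

Let $U^0$ be a solution for $\epsilon=0$. A family of admissible data is *$\alpha$-prepared* if, for every $k$,

$$
\big\|\big(\eta^\epsilon-\eta^0,\ u^\epsilon-u^0,\ \epsilon(q^\epsilon-q^0),\ \theta^\epsilon-\theta^0\big)(0)\big\|_{C^k}=O(\epsilon^\alpha).
$$

Such data may carry sound waves of velocity amplitude $\epsilon^\alpha$. The case $\alpha=0$ is the ill-prepared one. The case $\alpha=1$ gives $u_t(0)=O(1)$, the usual meaning of "well-prepared". The case $\alpha=2$ gives $u_{tt}(0)=O(1)$.

### 1.2 Previous results

Without boundaries, Alazard [1] proved Sobolev bounds uniform in $\epsilon$ for ill-prepared data with large temperature variations, and justified the limit in $\mathbb R^d$.

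With a free surface but no heat conduction, local existence is due to Lindblad [7] and Trakhinin [13]; see [11] for recent work. The incompressible limit was obtained by Lindblad and C. Luo [8]. The weakest preparation known to suffice without surface tension is $u_{tt}(0)=O(1)$ (J. Zhang [14], C. Luo and J. Zhang [9]). This condition is regarded as optimal in [9], because it is used to propagate the Taylor sign. I know of no proof that anything fails without it.

With heat conduction, Luo and Zeng [10] proved a priori estimates for (1.1)–(1.2) with $\epsilon=0$ and $d=2,3$. They did not prove existence or a limit theorem.

Gu and Wang [5] treated a different boundary condition, that of an insulated surface, on $\mathbb T^2\times(0,1)$. They proved local well-posedness in $H^4$, and the low Mach number limit on a short time interval by compactness. They observe that the Dirichlet condition simplifies the analysis at fixed $\epsilon>0$. They also record that the construction of solutions for the problem of [10] remains unknown. In their own setting, they note that constructing compatible compressible data for given limit data seems difficult.

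### 1.3 New results

**Theorem A (existence).** Let $0\le\epsilon\le1$. For all admissible data there is a solution on some interval $[0,T]$, $T>0$. Two solutions with the same data agree on their common interval.

**Theorem B (low Mach number limit).** Let $U^0$ be any solution for $\epsilon=0$, on any interval $[0,T]$.

1. For $2$-prepared data and small $\epsilon$, the solution $U^\epsilon$ exists on all of $[0,T]$. Uniformly on $[0,T]$,
$$
\big\|\big(u^\epsilon-u^0,\ \epsilon(q^\epsilon-q^0),\ \theta^\epsilon-\theta^0\big)\big\|_{L^2}\le C\epsilon^2,\qquad \|\eta^\epsilon-\eta^0\|_{C^k(\Gamma)}\le C_k\epsilon^2\ \text{ for every }k,
$$
and $(\eta,u,q,\theta)^\epsilon\to(\eta,u,q,\theta)^0$ in $C^1(\bar\Omega)$.
2. Such data always exist. There are even solutions with an asymptotic expansion $U^\epsilon\sim U^0+\sum_{j\ge1}\epsilon^{2j}U_j$ in $C^\infty([0,T]\times\bar\Omega)$.

One may add to the data in part 2 any $O(\epsilon^2)$ perturbation of $(\eta,u,\epsilon q,\theta)$ with compact support in $\Omega$. So part 1 covers flows that contain sound waves.

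**Theorem C (the exponent 2 is sharp).** Let $\Omega$ be the unit ball of $\mathbb R^3$ and $\mathsf g(x)=-x$. Let $U^0=(y,\frac12(1-|y|^2),1)$, an equilibrium with $a=1$. There is an absolute constant $s_0$ with the following property. For every $\alpha<2$ there are $\alpha$-prepared data and times $t_\epsilon\to0$ such that:

* the solutions exist on $[0,t_\epsilon]$, and $a^\epsilon\to1$ uniformly on $[0,t_\epsilon]\times\Gamma$;
* the free surface is a radial graph $\{R^\epsilon(t,y)\,y:y\in\Gamma\}$, and $\|R^\epsilon(t_\epsilon)\|_{H^{s_0}(\Gamma)}\to\infty$.

Thus the free-surface analogue of Alazard's uniform bounds is false, even for data that are well-prepared in the usual sense. The obstruction is not a loss of the Taylor sign. Sound of amplitude $\epsilon^\alpha$ modulates $a$ by $\epsilon^{\alpha-1}$ at frequency $\epsilon^{-1}$. Surface waves of wave number about $\epsilon^{-2}$ then grow at rate $\epsilon^{\alpha-2}$.

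All three theorems concern smooth solutions, and I do not address minimal regularity. Theorem C uses a force in order to have a stable equilibrium. It asserts the failure of uniform bounds, and does not assert blow-up at fixed $\epsilon$.

### 1.4 Method and conventions

The main step is a linear estimate, uniform in $\epsilon\in[0,1]$, in which $a_t$ enters through one explicit term (Section 3). The linearized system splits into a surface-wave block and a thermoacoustic block, and a boundary trace estimate controls their coupling.

I use several known ideas:

* Alinhac's good unknowns [2];
* Lindblad's use of Lie derivatives and Nash–Moser iteration [7], the latter in Saint Raymond's form [12];
* Alazard's effective velocity [1];
* hidden regularity for the wave equation [6];
* Faraday resonance [3], and Grenier's instability scheme [4].

Otherwise only standard elliptic, parabolic and div–curl estimates are used.

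We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $|\cdot|_s$ for that of $H^s(\Gamma)$. The normal $N$ is extended smoothly to $\bar\Omega$. The letter $Z$ denotes any member of a fixed finite family generating the smooth vector fields tangent to $\Gamma$, and $Z^\nu$ is a product of $|\nu|$ of them. A function is *flat* if it vanishes to infinite order at $t=0$. A *variation* is a smooth $U'=(\xi,q',\theta')$ with $q'=\theta'=0$ on $\Gamma$.

## 2. The linearized system

Let $U$ be a state, not necessarily a solution. For a quantity $h$ depending on $U$, let $h'$ be its derivative in the direction $U'$, and put $\dot h=h'-\xi\cdot\nabla_\eta h$. The dot is a derivation, and

$$
(\nabla_\eta h)^{\cdot}=\nabla_\eta\dot h,\qquad (h_t)^\cdot=\dot h_t+\dot u\cdot\nabla_\eta h,\qquad \dot\eta=0,\qquad \dot u=F\,\partial_t(F^{-1}\xi).
$$

Put $p=\dot q$ and $\sigma=\dot\theta$. Then $\Phi'(U)U'=\dot\Phi+\xi\cdot\nabla_\eta\Phi(U)$, with

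$$
\begin{aligned}
\dot\Phi_1&=\dot u_t+\dot u\cdot\nabla_\eta u+\theta P^{-1}\nabla_\eta p+(\sigma P^{-1}-\epsilon^2p\,\theta P^{-2})\nabla_\eta q,\\
\dot\Phi_2&=(1-\beta)\epsilon^2(p_t+\dot u\cdot\nabla_\eta q)+\epsilon^2p\operatorname{div}_\eta u+P\operatorname{div}_\eta\dot u-\Delta_\eta\sigma,\\
\dot\Phi_3&=P\theta^{-1}(\sigma_t+\dot u\cdot\nabla_\eta\theta)+(\epsilon^2p\,\theta^{-1}-P\sigma\theta^{-2})\theta_t-\beta\epsilon^2(p_t+\dot u\cdot\nabla_\eta q)-\Delta_\eta\sigma .
\end{aligned}
$$

Define

$$
w=PJF^{-1}\dot u,\qquad W=PJF^{-1}\xi,\qquad \zeta=W\cdot N|_\Gamma,\qquad X=(w,W,\epsilon p,\sigma),
$$
$$
A=JF^{-1}F^{-T},\quad B=\theta A,\quad G=B^{-1},\quad \mathcal A=\operatorname{div}A\nabla,\quad \mathcal B=\operatorname{div}B\nabla,\quad m=PJ/\theta,\quad b=-J^{-1}\partial_N\theta .
$$

Multiply the three equations of $\Phi'(U)U'=f$ by $P\theta^{-1}F^T$, $J$ and $J$, and keep the name $f$ for the new right side. We have $J\Delta_\eta=\mathcal A$ and $JP\operatorname{div}_\eta\dot u=\operatorname{div}w-\epsilon^2P^{-1}w\cdot\nabla q$. So we obtain the equivalent system

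$$
\begin{aligned}
(Gw)_t+\nabla p&=R_1+f_1, &&\text{(L1)}\\
(1-\beta)\epsilon^2Jp_t+\operatorname{div}w-\mathcal A\sigma&=\epsilon R_2+c_1\cdot W+f_2, &&\text{(L2)}\\
m\sigma_t-\beta\epsilon^2Jp_t-\mathcal A\sigma&=R_3+f_3, &&\text{(L3)}\\
W_t=w+c_0W,\qquad p|_\Gamma&=a\zeta,\qquad \sigma|_\Gamma=b\zeta. &&\text{(L4)}
\end{aligned}
$$

Here $c_0=(PJ)_t/(PJ)$ and $c_1=-P^{-1}\nabla\Phi_2(U)$. Each $R_i$ is a pointwise linear function of $X$. All coefficients are smooth functions of $y$, $\epsilon$ and

$$
\mathcal J(U)=\big(\nabla^{\le2}(\eta,u,\theta),\ \ \nabla^{\le1}(q,\epsilon q_t,\theta_t,\Phi(U),\partial_t\Phi(U)),\ \ Z\nabla q\big).
$$

We call $U$ *$K$-bounded* if $|\mathcal J(U)|\le K$ and $J,\theta,P,a\ge1/K$. This controls $\epsilon a_t$, but not $a_t$.

## 3. The basic estimate

Fix $k\ge0$ and $\mu\in(0,1]$, and put $D=\mu\partial_t$. In this section $U$ is $K$-bounded and $|D^j\mathcal J(U)|\le K$ for $j\le k$. Constants depend only on $\Omega,\beta,K,k$ and an upper bound for $T$. They do not depend on $\epsilon\in[0,1]$ or on $\mu$.

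All unknowns and sources are flat. Space-time norms are taken over $(0,t)$ and include $k$ derivatives $D$:
$$\|h\|_{L^p}=\sum_{j\le k}\|D^jh\|_{L^p(0,t;L^2(\Omega))}.$$
The norm $|h|_{L^p}$ on $\Gamma$ is defined in the same way. Put

$$
\omega=\sum_{j\le k}\|D^ja_t\|_{L^\infty(\Gamma)},\qquad \mathcal W(t)=\int_0^t\omega\sum_{j\le k}|D^j\zeta|_0 .
$$

Let $\mathcal A^{-1},\mathcal B^{-1}$ be the Dirichlet inverses. They map $H^{-1}\to H^1_0$ and $L^2\to H^2$. The harmonic extensions $\mathcal H_A,\mathcal H_B$ map $H^{-1/2}(\Gamma)\to L^2$, because they are the adjoints of $N\cdot A\nabla\mathcal A^{-1}$ and $N\cdot B\nabla\mathcal B^{-1}$. The matrices $A,B,A_t,B_t$ and their $D^j$ derivatives are bounded in $C^1(\bar\Omega)$. Hence the $D^j$ and $D^j\partial_t$ derivatives of these four operators obey the same bounds for $j\le k$.

We also use that $|v\cdot N|_{-1/2}\lesssim\|v\|$ when $\operatorname{div}v=0$, and the identities

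$$
[D^k,c]h_t=\sum_{j\ge1}\tbinom kj(D^{j-1}c_t)D^{k-j+1}h,\qquad \partial_t[D^k,c]h=\sum_{j\ge1}\tbinom kjD\big((D^{j-1}c_t)D^{k-j}h\big). \tag{3.1}
$$

### 3.1 Splitting

Write

$$
w=v+B\nabla\psi,\qquad p=r+\mathcal H_B(a\zeta),\qquad \sigma=s+\mathcal H_A(b\zeta),
$$

where $\psi=\mathcal B^{-1}\operatorname{div}w$. Put $\pi=p+\psi_t$. Then (L) is equivalent to $W_t=w+c_0W$ together with the *surface block*

$$
(Gv)_t+\nabla\pi=h_1,\quad \operatorname{div}v=0\ \text{ in }\Omega;\qquad \pi=a\zeta,\quad \zeta_t=v\cdot N+h_2\ \text{ on }\Gamma, \tag{S}
$$

and the *thermoacoustic block*, in which $\psi=r=s=0$ on $\Gamma$:

$$
\begin{aligned}
\psi_t+r&=g_1,&&\text{(T1)}\\
(1-\beta)\epsilon^2Jr_t+\mathcal B\psi-\mathcal As&=g_2=\epsilon g'+g'',&&\text{(T2)}\\
ms_t-\beta\epsilon^2Jr_t-\mathcal As&=g_3.&&\text{(T3)}
\end{aligned}
$$

The sources are

$$
\begin{aligned}
&h_1=R_1+f_1,\qquad h_2=N\cdot B\nabla\psi+c_0\zeta,\qquad g_1=\mathcal B^{-1}\operatorname{div}B(R_1+f_1-G_tv),\\
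&g'=R_2-(1-\beta)\epsilon J\partial_t\mathcal H_B(a\zeta),\qquad g''=c_1\cdot W+f_2,\\
&g_3=R_3+f_3-m\,\partial_t\mathcal H_A(b\zeta)+\beta\epsilon^2J\partial_t\mathcal H_B(a\zeta).
\end{aligned}\tag{3.2}
$$

The formula for $g_1=\pi-\mathcal H_B(a\zeta)$ follows from $\operatorname{div}v_t=0$. In $g'$ and $g_3$ we replace $\zeta_t$ by $w\cdot N+c_0\zeta$.

We first treat the sources as given. They are smooth in $t$ with values in $L^2$, and $g_1$ takes values in $H_0^1$. Put

$$
\mathcal G(t)=\|(h_1,\nabla g_1,g')\|_{L^1}+|h_2|_{L^1}+\|g''_t\|_{L^1H^{-1}}+\|(\epsilon\nabla g_1,\epsilon g',g'',g_3)\|_{L^2}.
$$

**Lemma 3.1.** System (S) has a unique flat solution that is smooth in $t$ with $v\in L^2$ and $\pi\in H^1$. It satisfies
$$\|v\|_{L^\infty}+|\zeta|_{L^\infty}\lesssim\|h_1\|_{L^1}+|h_2|_{L^1}+\mathcal W.$$

*Proof.* The case $k=0$ follows from

$$
\frac12\frac d{dt}\Big(\int_\Omega Gv\cdot v+\int_\Gamma a\zeta^2\Big)=\int_\Omega(h_1-\tfrac12G_tv)\cdot v+\int_\Gamma(a\zeta h_2+\tfrac12a_t\zeta^2).
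$$

The triple $(D^kv,\,D^k\pi,\,a^{-1}D^k(a\zeta))$ solves (S) with sources $D^kh_1-\partial_t[D^k,G]v$ and $D^kh_2+\partial_t(a^{-1}[D^k,a]\zeta)$. As in (3.1), the two commutator terms are bounded by $C\sum_{j\le k}\|D^jv\|$ and $C\omega\sum_{j\le k}|D^j\zeta|_0$. Gronwall's lemma gives the estimate.

For existence, apply Galerkin's method to
$$\int_\Omega(Gv)_t\cdot e+\int_\Gamma a\zeta\,e\cdot N=\int_\Omega h_1\cdot e,\qquad \zeta=\int_0^t(v\cdot N+h_2),$$
with $e$ smooth and divergence free. The estimates hold for the approximations, for every $k$. De Rham's theorem gives $\pi\in H^1$ in the limit. Since $e\cdot N$ ranges over all smooth functions of mean zero, $\pi|_\Gamma-a\zeta$ is constant, and we subtract this constant. ∎

**Lemma 3.2.** System (T) has a unique flat solution that is smooth in $t$ with $\psi,s\in H^2\cap H^1_0$ and $r\in H^1_0$. It satisfies

$$
\|(\nabla\psi,\epsilon r,\nabla s)\|_{L^\infty}+\|s_t\|_{L^2}\lesssim\mathcal G,\qquad |\partial_N\psi|_{L^2}^2\lesssim\mathcal G\,\|(\nabla\psi,\epsilon r)\|_{L^2}. \tag{3.3}
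$$

*Proof. Energy estimate, $k=0$.* Put
$$\chi=\mathcal B^{-1}\big(g''-\operatorname{div}(sB\nabla\theta^{-1})\big),\qquad \varphi=\psi-s/\theta-\chi.$$
Then $\mathcal B(s/\theta+\chi)=\mathcal As+g''$. Hence

$$
(1-\beta)\epsilon^2Jr_t+\mathcal B\varphi=\epsilon g',\qquad \varphi_t+r+s_t/\theta=\tilde g_1:=g_1-\chi_t-s(\theta^{-1})_t\in H^1_0 .
$$

Moreover $\|\nabla\chi\|\lesssim\|g''\|_{H^{-1}}+\|s\|$ and $\|\nabla\chi_t\|\lesssim\|(g'',g''_t)\|_{H^{-1}}+\|(s,s_t)\|$. Multiply the second equation by $-\mathcal B\varphi$ and use the first:

$$
\int B\nabla\varphi_t\cdot\nabla\varphi+\int\Big(r+\frac{s_t}\theta\Big)\big((1-\beta)\epsilon^2Jr_t-\epsilon g'\big)=\int B\nabla\tilde g_1\cdot\nabla\varphi .
$$

The product of $s_t$ and $r_t$ has a good sign. Indeed, by (T3),

$$
\beta\int\frac{s_t}\theta\,\epsilon^2Jr_t=\int\frac m\theta s_t^2+\int\frac1\theta A\nabla s\cdot\nabla s_t+\int s_t\Big(A\nabla s\cdot\nabla\theta^{-1}-\frac{g_3}\theta\Big).
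$$

Let
$$E=\int\Big(B\nabla\varphi\cdot\nabla\varphi+(1-\beta)\epsilon^2Jr^2+\frac{1-\beta}{\beta\theta}A\nabla s\cdot\nabla s\Big).$$
By Young's inequality,

$$
E'+c\|s_t\|^2\lesssim E+E^{1/2}\big(\|(\nabla g_1,g')\|+\|(g'',g''_t)\|_{H^{-1}}\big)+\|(\epsilon g',g_3)\|^2 .
$$

Gronwall's lemma gives the first estimate in (3.3).

*Trace estimate, $k=0$.* Subtracting (T3) from (T2) gives
$$\epsilon^2Jr_t+\mathcal B\psi=g_4:=ms_t+g_2-g_3.$$
Put $e=\|(\nabla\psi,\epsilon r)\|$ and $I=\int_0^te\,(e+\|g_4\|+\|\epsilon\nabla g_1\|)$. Multiplying by $\epsilon r$ and using (T1) gives $\epsilon\,e(t)^2\lesssim I$.

Now multiply by $N\cdot\nabla\psi$. Since $\psi=r=0$ on $\Gamma$,

$$
\int\mathcal B\psi\;N\cdot\nabla\psi=\frac12\int_\Gamma(N\cdot BN)(\partial_N\psi)^2+O(e^2),
$$
$$
\int\epsilon^2Jr_t\,N\cdot\nabla\psi=\frac d{dt}\int\epsilon^2Jr\,N\cdot\nabla\psi-\int\epsilon^2Jr\,N\cdot\nabla(g_1-r)+O(e^2),
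$$

and $\int\epsilon^2Jr\,N\cdot\nabla r=O(e^2)$. Hence
$$|\partial_N\psi|^2_{L^2}\lesssim\epsilon\,e(t)^2+I\lesssim I\lesssim\mathcal G\,\|e\|_{L^2(0,t)}.$$

*General $k$.* Apply $D^k$ to (T). By (3.1), each of the quantities

$$
\|\epsilon[D^k,J]r_t\|,\quad \|[D^k,m]s_t\|,\quad \|\partial_t[D^k,\mathcal B]\psi\|_{H^{-1}},\quad \|\partial_t[D^k,\mathcal A]s\|_{H^{-1}}
$$

is at most $C\sum_{j\le k}\|D^j(\nabla\psi,\epsilon r,\nabla s)\|$. Equations (T2) and (T3) express $\mu\mathcal B\psi$ and $\mu\mathcal As$ through $Ds$, $\epsilon^2Dr$, $\mu g_2$ and $\mu g_3$. So

$$
\|[D^k,\mathcal B]\psi\|+\|[D^k,\mathcal A]s\|\lesssim\mu\sum_{j<k}\|D^j(\psi,s)\|_{H^2}\lesssim\sum_{j\le k}\|D^j(s,\epsilon r,g_2,g_3)\| .
$$

In (T2), put the commutator with $J$ into $g'$, and those with $\mathcal A,\mathcal B$ into $g''$. Then $D^k(\psi,r,s)$ solves (T) with sources whose norm at order zero is $\lesssim\mathcal G+\|(\nabla\psi,\epsilon r,\nabla s)\|_{L^2}$. The case $k=0$ and Gronwall's lemma give (3.3).

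*Existence.* For $\epsilon=0$, solve a heat equation for $s$, then a Poisson equation for $\psi$, and put $r=g_1-\psi_t$.

For $\epsilon>0$, eliminate $r$ and put $\ell=m/(\beta\epsilon^2J)$. The system then prescribes
$$\epsilon^2J\psi_{tt}+ms_t-\mathcal B\psi\qquad\text{and}\qquad m\psi_{tt}+\ell ms_t-\ell\mathcal As.$$
The matrix acting on $(\psi_{tt},s_t)$ is symmetric, and it is positive definite because $0<\beta<1$. Galerkin's method in $H^1_0\times H^1_0$, tested with $\partial_t^j(\psi_t,s)$, gives a solution that is smooth in $t$. Elliptic regularity gives $\psi,s\in H^2$. ∎

### 3.2 Coupling

Put

$$
\mathcal N_k(t)=\|X\|_{L^\infty}+|\zeta|_{L^\infty}+|\partial_N\psi|_{L^2},\qquad \mathcal F_k(t)=\|(f_1,\partial_tf_2)\|_{L^1}+\|(\epsilon f_1,f_3)\|_{L^2}.
$$

Note that $\mathcal N_k$ also controls $\|v\|_{L^\infty}$ and $|\zeta_t|_{L^2H^{-1/2}}$.

**Proposition 3.3.** For smooth flat $f$, system (L) has a unique flat solution in the class of Lemmas 3.1 and 3.2, and

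$$
\mathcal N_k(t)\le C\big(\mathcal F_k(t)+\mathcal W(t)\big). \tag{3.4}
$$

In particular $\mathcal N_k(t)\le C\mathcal F_k(t)\exp(C\int_0^t\omega)$.

*Proof.* Given sources, solve (S), (T) and $W_t=w+c_0W$. Let
$$\mathcal E(t)=\|(v,W,\nabla\psi,\epsilon r,\nabla s)\|_{L^\infty}+|\zeta|_{L^\infty}.$$
The two lemmas give $\|X\|_{L^\infty}\lesssim\mathcal E\lesssim\mathcal G+\mathcal W$.

Now define new sources by (3.2). The coefficients $a,b$ are bounded in $C^1(\Gamma)$, and $\epsilon a_t$, $b_t$, $\partial_tc_1$ are bounded. The same holds for their $D^j$ derivatives. Also $|w\cdot N|_{-1/2}\lesssim\|v\|+|\partial_N\psi|_0$. With the trace estimate in (3.3) and Young's inequality, this gives

$$
\mathcal G^{\rm new}(t)\le C\big(\mathcal F_k+\|\mathcal E\|_{L^2(0,t)}+|\partial_N\psi|_{L^2}\big)\le C\mathcal F_k(t)+\tfrac12\mathcal G(t)+C\|\mathcal E\|_{L^2(0,t)} . \tag{3.5}
$$

For a solution of (L) we have $\mathcal G^{\rm new}=\mathcal G$. So $\mathcal G+\mathcal E\lesssim\mathcal F_k+\mathcal W+\|\mathcal E\|_{L^2(0,t)}$. Gronwall's lemma gives (3.4), and a second application gives the exponential bound. Uniqueness follows.

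For existence, let the constants depend on $\omega$, so that $\mathcal E\lesssim\mathcal G$. By (3.5), the affine map from sources to new sources is a contraction for the norm $\sup_te^{-\gamma t}\mathcal G(t)$ when $\gamma$ is large. Its iterates therefore converge for every $k$. ∎

## 4. Nonlinear theory and proof of Theorem A

For functions on $[0,t]\times\bar\Omega$ put

$$
[h]_{k,\mu}=\max_{i+2j\le2k}\ \sup\big|(\mu\partial_t)^i(\mu^2\nabla)^jh\big|,\qquad [h]_k=[h]_{k,1},\qquad n_0=2d+4 .
$$

**Proposition 4.1.** For every state $U$ and smooth flat $f$, there is a unique flat variation $U'$ with $\Phi'(U)U'=f$. If $U$ is $K$-bounded and $[\mathcal J(U)]_{k+n_0,\mu}\le K$, then on each interval $[0,t]$

$$
[U']_{k,\mu}\le C\mu^{-n_0}\big([f]_{k+n_0,\mu}+\mathcal N_{2k+n_0}(t)\big). \tag{4.1}
$$

The constant is independent of $\epsilon$, $\mu$ and $t$.

*Proof.* Put $\hat p=p/\mu$ and $Y=(w,W,\hat p,\sigma)$. From (L),

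$$
\begin{aligned}
&\mu^2\nabla\hat p=-D(Gw)+\mu(R_1+f_1),\\
&\mu^4\mathcal A\sigma=\mu^3(mD\sigma-\beta\epsilon^2JDp)-\mu^4(R_3+f_3),\qquad \sigma|_\Gamma=(b/a)p,\\
&\mu^2\operatorname{div}w=\mu(mD\sigma-\epsilon^2JDp)+\mu^2(\epsilon R_2+c_1\cdot W+f_2-R_3-f_3),\qquad w\cdot N|_\Gamma=(D-\mu c_0)(\hat p/a),\\
&Gw=\int_0^t(R_1+f_1)-\nabla\int_0^tp,\qquad W=\int_0^t(w+c_0W).
\end{aligned}\tag{4.2}
$$

*Smoothness.* Suppose $Y$ is smooth in $t$ with values in $H^j$. The first two lines give $p,\sigma\in H^{j+1}$. The third gives $\operatorname{div}w\in H^j$ and $w\cdot N\in H^{j+1/2}(\Gamma)$.

These two data determine $\nabla\int_0^tp$ from $\int_0^t(R_1+f_1)$ through a Neumann problem for $\mathcal B$. So the last line is a linear Volterra system for $(w,W)$, with data in $H^{j+1}$ and a kernel bounded on both $L^2$ and $H^{j+1}$. Hence $Y$ is smooth in $t$ with values in $H^{j+1}$. By induction $Y$ is smooth. We recover
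$$\xi=FW/(PJ),\qquad q'=p+\xi\cdot\nabla_\eta q,\qquad \theta'=\sigma+\xi\cdot\nabla_\eta\theta.$$

*The estimate.* Let $\|h\|_{(i,j)}$ be the sum of $\sup_{[0,t]}\|D^{i'}(\mu^2\nabla)^{j'}h\|$ over $i'\le i$ and $j'\le j$. In the variables $(t/\mu,y/\mu^2)$ the domain and the coefficients are uniformly regular to the required order. So the local Dirichlet and div–curl estimates hold with uniform constants. Commutators with $D^i$ are handled by induction on $i$.

Let $Q=\|Y\|_{(i+2,j)}+\|f\|_{(i+1,j)}+\|f\|_{(i,j+1)}$. The first two lines of (4.2) give
$$\|\hat p\|_{(i+1,j+1)}+\|\sigma\|_{(i,j+1)}\lesssim Q.$$
The third line and the curl of the fourth give

$$
\|(w,W)\|_{(i,j+1)}\lesssim Q+\int_0^t\|(w,W)\|_{(i,j+1)}.
$$

Hence $\|Y\|_{(i,j+1)}\lesssim Q$: each space derivative costs two time derivatives.

For $j=0$ we use $\|p\|\lesssim\|\nabla p\|+|a\zeta|_0$. This gives $\|Y\|_{(i,0)}\lesssim\mu^{-2}(\mathcal N_{i+1}+\|f\|_{(i,0)})$. Sobolev's inequality costs at most $d$ more space derivatives and a factor $\mu^{-d}$. This proves (4.1). ∎

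Now let $\lambda\to\infty$ be a parameter, on which $\epsilon\in[0,1]$ and $T\le T_0$ may depend. A family of functions is *moderate* if each $C^k$ norm is bounded by a power of $\lambda$. It is *negligible* if each $C^k$ norm is $O(\lambda^{-j})$ for every $j$.

**Proposition 4.2.** Let $\bar U$ be a moderate family of $K$-bounded states with $\int_0^T\|a_t\|_{L^\infty}\,dt=O(\log\lambda)$. Let $f$ be flat and negligible. Then for large $\lambda$ there is a negligible flat variation $V$ with $\Phi(\bar U+V)=\Phi(\bar U)-f$.

*Proof. Smoothing.* Extend a flat function by zero to $t<0$, and by Seeley's operator to $y\in\mathbb R^d$. Convolve at scale $\tau^{-1/2}$ in $t$ and $\tau^{-1}$ in $y$. Use Schwartz kernels of integral one with vanishing higher moments, the time kernel being supported in $t\ge0$. For the components $q',\theta'$, then subtract the boundary value, extended constantly along normals and cut off.

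This gives operators $S_\tau$ on flat variations with
$$[S_\tau h]_k\lesssim\tau^{k-j}[h]_j,\qquad [h-S_\tau h]_j\lesssim\tau^{j-k}[h]_k\qquad(j\le k),$$
uniformly in $T$. The usual interpolation inequalities for flat functions follow.

*Tame estimate.* Let $M,M_k$ denote quantities bounded by powers of $\lambda$. Put $\Psi(V)=\Phi(\bar U+V)-\Phi(\bar U)+f$, and fix $n\ge n_0+5$.

On a ball $[V]_{2n}\le1/M$, the state $\bar U+V$ is $2K$-bounded, and $a_t$ changes by at most $1$. The chain rule and interpolation give

$$
[\Psi(V)]_j+[\mathcal J(\bar U+V)]_j+[a_t]_j\le M_j(1+[V]_{j+4}).
$$

Given $k$, put $k'=k+n_0$ and $\mu^{-2}=M_k(1+[V]_{k'+5})^{1/k'}$, with $M_k$ large. For $1\le j\le k'$, interpolation gives $[V]_{j+4}\lesssim(1+[V]_{k'+5})^{(j-1)/k'}$. Therefore $\mu^{2j-1}([\mathcal J]_j+[a_t]_j)\le1$.

So Propositions 3.3 and 4.1 apply, with $\exp(C\int\omega)\le M_k$ and $\mathcal F_{2k+n_0}\lesssim\mu^{-1}[h]_{k',\mu}$ for a source $h$. Since $[h]_{k',\mu}\lesssim\mu^{-1}(\mu^{2k'}[h]_{k'}+[h]_0)$, we obtain

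$$
[\Psi'(V)^{-1}h]_k\le M_k\big([h]_{k+n}+[V]_{k+n}[h]_0\big).
$$

*Iteration.* Let $\tau_0$ be a large power of $\lambda$, and $\tau_{j+1}=\tau_j^{3/2}$. Put
$$V_0=0,\qquad H_j=\Psi'(V_j)^{-1}\Psi(V_j),\qquad V_{j+1}=V_j-S_{\tau_j}H_j.$$
While the iterates stay in the ball,

$$
[H_j]_k\le M_k(1+[V_j]_{k+2n}),\qquad 1+[V_{j+1}]_{k+2n}\le M_k\tau_j^{2n}(1+[V_j]_{k+2n}).
$$

Since $\prod_{i<j}\tau_i\le\tau_j^2$, we get $[H_j]_k\le M_k^{j+1}\tau_j^{4n}$ for every $k$. For $k=22n+1$ and $\tau_0\ge M_k^2$, this is at most $\tau_j^{4n+1}$.

Let $e_j=[\Psi(V_j)]_n$, so that $[H_j]_0\le Me_j$. Taylor's formula gives

$$
e_{j+1}\le M\big([H_j-S_{\tau_j}H_j]_{2n}+[S_{\tau_j}H_j]_{2n}^2\big)\le M\big(\tau_j^{-16n}+\tau_j^{4n}e_j^2\big).
$$

As $f$ is negligible, $e_0\le\tau_0^{-10n}$ for large $\lambda$. By induction, $e_j\le\tau_j^{-10n}$ and $[S_{\tau_j}H_j]_{2n}\le M\tau_j^{-8n}$, so the iterates stay in the ball.

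Interpolating between $[H_j]_0$ and $[H_j]_{2k}$ shows that $V_j$ converges in every norm. The limit satisfies $\Psi(V)=0$ and $[V]_{2n}\le\lambda^{-n}$. Finally, let $n\to\infty$ slowly with $\lambda$. ∎

**Proof of Theorem A.** By Borel's lemma there is a state $\bar U$, on some interval, with the Taylor series determined by the data. Then $\Phi(\bar U)$ is flat, so it is negligible on $[0,1/\lambda]$. Proposition 4.2 with $f=\Phi(\bar U)$ gives a solution.

If $U$ and $U+V$ are solutions with the same data, then $V$ is flat and $\Phi'(U)V$ is quadratic in $V$. Propositions 3.3 and 4.1 with $\mu=1$, followed by interpolation, give
$$[V]_0\le C[V]_{n_0+2}^2\le C[V]_0^{3/2}$$
on $[0,t]$, with $C$ independent of $t$. The norm $[V]_0$ is continuous in $t$ and vanishes at $t=0$. Hence $V=0$. ∎

## 5. Approximate solutions containing sound

From now on $\epsilon\to0$ and $\lambda=1/\epsilon$. Each estimate is asserted for $\epsilon$ small enough, depending on its indices.

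In this section $U^0$ is a fixed solution of the limit problem on $[0,T_0]$. We take $\epsilon\le T\le T_0$ and $D=\epsilon\partial_t$.

Sound creates a thermal boundary layer of width $\sqrt\epsilon$, which suggests the following classes. Let $\mathcal S^p$ consist of the families $h$ such that $D^iZ^\nu(\sqrt\epsilon\nabla)^jh$ is bounded in $L^p(0,T;L^2)$ for all $i,\nu,j$.

Use Sobolev's inequality in the tangential variables, and $\|h\|_\infty^2\lesssim\|h\|_2\|h\|_{H^1}$ in the normal variable and in $t/\epsilon$. For $h\in\mathcal S^2$ this gives

$$
\|h\|_{L^2_tL^\infty_y}\lesssim\epsilon^{-1/4},\qquad \|h\|_{L^\infty_{t,y}}\lesssim\epsilon^{-3/4},\qquad\text{and}\quad \|h\|_{L^2_tL^\infty_y}\lesssim1\ \text{ if also }\nabla h\in\mathcal S^2. \tag{5.1}
$$

It follows that $\mathcal S^2\cdot\mathcal S^2\subset\epsilon^{-1/4}\mathcal S^1$. The embedding $W^{1,1}\subset L^2$ in the variable $t/\epsilon$ gives $\mathcal S^1\subset\epsilon^{-1/2}\mathcal S^2$. Define two further classes:

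* $\mathcal Y$ consists of the flat $f$ with $f_1,\nabla f_1,\partial_tf_2\in\mathcal S^1$ and $f_3\in\mathcal S^2$.
* $\mathcal X$ consists of the variations with $\nabla^{\le1}(\xi,\xi_t,\theta')$, $\theta'_t$ and $\epsilon\nabla^{\le2}q'$ in $\mathcal S^2$, and with $(\xi_t,\epsilon q')$ bounded in $L^\infty_tL^2_y$.

Below, $\Phi$ is always taken at Mach number $\epsilon$.

**Lemma 5.1.** $\Phi'(U^0)^{-1}$ maps $\mathcal Y$ into $\mathcal X$.

*Proof.* The coefficients of (L) are now bounded in $C^\infty$. By Proposition 3.3 with $\mu=\epsilon$, every $\mathcal N_i(T)$ is bounded. This includes the required $L^\infty_tL^2_y$ bound.

*Step 1: tangential derivatives.* Put
$$\|h\|_{i,k}=\sum_{i'\le i,\,|\nu|\le k}\|D^{i'}Z^\nu h\|,\qquad |h|_{i,k}=\sum_{i'\le i}|D^{i'}h|_k.$$
We prove by induction on $k$ that, for all $i$,

$$
\|(X,s_t,\nabla^{\le2}s,\nabla^{\le2}\psi)\|_{i,k}+|\zeta|_{i,k}+|\zeta_t|_{i,k-1/2}\quad\text{is bounded in }L^2(0,T). \tag{5.2}
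$$

Equations (L3) and (L2) read

$$
\begin{aligned}
ms_t-\mathcal As&=\beta JD(\epsilon p)-m\partial_t\mathcal H_A(b\zeta)+R_3+f_3,\\
\mathcal B\psi&=\mathcal As-(1-\beta)JD(\epsilon p)+\epsilon R_2+c_1\cdot W+f_2 .
\end{aligned}
$$

The fields $D$ and $Z$ preserve the Dirichlet condition. So parabolic and elliptic $L^2$ regularity give, after taking $L^2(0,t)$ norms of both sides,

$$
\|(s_t,\nabla^{\le2}s,\nabla^{\le2}\psi)\|_{i,k}\lesssim\|(X,D(\epsilon p),f_2,f_3)\|_{i,k}+|(\zeta,\zeta_t)|_{i,k-1/2}. \tag{5.3}
$$

This proves (5.2) for $k=0$.

Let $k\ge1$, and put $E=\|(v,W)\|_{i,k}+|\zeta|_{i,k}$. Consider the Lie derivative $\mathcal L_Zv=Zv-v\cdot\nabla Z+(\operatorname{div}Z)v$. It satisfies $\int\mathcal L_Zv\cdot\nabla h=-\int v\cdot\nabla Zh$ for all smooth $h$. So $\mathcal L_Zv$ is divergence free, with normal trace $(Z+\operatorname{div}_\Gamma Z)(v\cdot N)$. In particular $|v\cdot N|_{i,k-1/2}\lesssim\|v\|_{i,k}$.

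For $|\nu|\le k$, the triple $(\mathcal L^\nu v,\,Z^\nu\pi,\,a^{-1}Z^\nu(a\zeta))$ solves (S). Its sources are bounded, with $i$ derivatives $D$, by

$$
\|h_1\|_{i,k}+\|(v,v_t,\nabla\pi)\|_{i,k-1}\qquad\text{and}\qquad|h_2|_{i,k}+|(\zeta,v\cdot N)|_{i,k-1}.
$$

The formula $\pi=\mathcal H_B(a\zeta)+g_1$ and system (S) give $\|(v_t,\nabla\pi)\|_{i,k-1}\lesssim E+\|h_1\|_{i,k}$. Lemma 3.1 and (L4) now yield

$$
E(t)\lesssim\int_0^t\big(E+\|(X,f_1)\|_{i,k}+|h_2|_{i,k}\big). \tag{5.4}
$$

Assume (5.2) at order $k-1$. Then $\|(\nabla\psi,s)\|_{i,k}$ and $|\partial_N\psi|_{i,k-1/2}$ are bounded in $L^2(0,T)$ for all $i$. So is $\|\epsilon p\|_{i,k}$, because

$$
\epsilon\nabla p=-D(Gw)+\epsilon(R_1+f_1). \tag{5.5}
$$

Hence $\|X\|_{i,k}+|\zeta_t|_{i,k-1/2}$ is at most $CE$ plus a function bounded in $L^2(0,T)$. By (5.3) and the trace theorem, the $L^2(0,t)$ norm of $|h_2|_{i,k}$ is $\lesssim1+\|E\|_{L^2(0,t)}$. Then (5.4) gives $E(t)\lesssim1+\|E\|_{L^2(0,t)}$. So $E$ is bounded, and (5.2) follows at order $k$.

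*Step 2: normal derivatives.* Define $\mathcal S_j$ like $\mathcal S^2$, but with at most $j$ factors $\sqrt\epsilon\nabla$. By (5.2), $\mathcal H_A(b\zeta)$ and its time derivative are bounded in $L^2_tH^k_y$ for all $k$, together with their $D^i$ derivatives. So $X,\sigma_t,\nabla^{\le2}\sigma\in\mathcal S_0$.

Suppose these quantities lie in $\mathcal S_j$. Then $\epsilon\nabla p\in\mathcal S_j$ by (5.5), and $\operatorname{div}w\in\mathcal S_j$ by (L2). Since $G>0$, the gradient $\nabla w$ is a linear combination, with smooth coefficients, of $w$, $Zw$, $\operatorname{div}w$ and $\operatorname{curl}(Gw)$. Apply Gronwall's lemma to
$$\partial_t\operatorname{curl}(Gw)=\operatorname{curl}(R_1+f_1),\qquad \partial_t\nabla W=\nabla(w+c_0W).$$
This gives $\nabla w,\nabla W\in\mathcal S_j$. Thus $X,\nabla\sigma\in\mathcal S_{j+1}$.

Next, $\epsilon\nabla^{\le2}\sigma_t=D\nabla^{\le2}\sigma\in\mathcal S_j$. Interpolating with $\sigma_t\in\mathcal S_j$ gives $\sigma_t\in\mathcal S_{j+1}$. Then $\mathcal A\sigma\in\mathcal S_{j+1}$ by (L3). Since $\nabla^2\sigma$ is a combination of $\mathcal A\sigma$, $Z\nabla\sigma$ and $\nabla\sigma$, the induction closes.

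Therefore $\nabla^{\le1}X$ and $\sigma_t$ lie in $\mathcal S^2$. By (5.5), so does $\epsilon\nabla^2p$. Returning to $(\xi,q',\theta')$ gives $U'\in\mathcal X$. ∎

**Proposition 5.2.** Let $7/4<\alpha\le2$ and $0<\varrho\le\epsilon^\alpha$. Suppose $U_{\rm in}-U^0\in\epsilon^\alpha\mathcal X$ and $\Phi(U_{\rm in})\in\varrho\mathcal Y$. Then there is a moderate family of $K$-bounded states $\bar U$ such that:

* $\bar U-U_{\rm in}$ is flat and lies in $\varrho\mathcal X$;
* $\Phi(\bar U)$ is flat and negligible;
* $D^i(\sqrt\epsilon\nabla)^j\mathcal J(\bar U)$ is bounded for all $i,j$;
* $\|D^i(a[\bar U]-a[U_{\rm in}])\|_{L^2_tL^\infty(\Gamma)}\lesssim\varrho/\epsilon$ for all $i$.

*Proof.* We claim that, for $V\in\epsilon^\alpha\mathcal X$ and flat $H\in\mathcal X$,

$$
\big(\Phi'(U^0+V)-\Phi'(U^0)\big)H\in\epsilon^{\alpha-7/4}\mathcal Y. \tag{5.6}
$$

Apart from the linear terms $u_t$ and $\epsilon^2q_t$, each $\Phi_i$ is a sum of terms $c(\mathbf a)\,\mathbf b$. Here $c$ is smooth and $\mathbf a=(\eta,\nabla\eta,\theta,\nabla\theta,\epsilon^2q)$. In $\Phi_1$ the factor $\mathbf b$ is $1$ or $\nabla q$. In $\Phi_2$ and $\Phi_3$ it is one of $\nabla u$, $\theta_t$, $\nabla^2\eta$, $\nabla^2\theta$.

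An element of $\mathcal X$ changes $\mathbf a$ by an element of $\mathcal S^2$. It changes $\mathbf b$ by an element of $\epsilon^{-1}\mathcal S^2$ in $\Phi_1$, and of $\epsilon^{-1/2}\mathcal S^2$ in $\Phi_2,\Phi_3$. By (5.1), $V$ changes $\mathbf a$ and $\mathbf b$ by $O(\epsilon^{\alpha-7/4})$ uniformly, together with all derivatives $D,Z,\sqrt\epsilon\nabla$.

The left side of (5.6) is thus a sum of products, with bounded coefficients, of a change in $\mathbf a$ and a change in $\mathbf a$ or $\mathbf b$. One factor comes from $V$ and the other from $H$. So the first component lies in $\epsilon^{\alpha-5/4}\mathcal S^1$, and the other two lie in $\epsilon^{\alpha-3/4}\mathcal S^1$. A gradient costs $\epsilon^{-1/2}$, a time derivative costs $\epsilon^{-1}$, and passing to $\mathcal S^2$ costs $\epsilon^{-1/2}$. This proves (5.6).

Starting from $U_{(0)}=U_{\rm in}$, put
$$H_j=-\Phi'(U^0)^{-1}\Phi(U_{(j)}),\qquad U_{(j+1)}=U_{(j)}+H_j.$$
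Lemma 5.1 and (5.6) give $\Phi(U_{(j)})\in\varrho\,\epsilon^{j(\alpha-7/4)}\mathcal Y$ and $H_j\in\varrho\,\epsilon^{j(\alpha-7/4)}\mathcal X$.

Take the asymptotic sum $\bar U=U_{\rm in}+\sum_j\mathbf 1_{\epsilon\le\epsilon_j}H_j$, with $\epsilon_j\downarrow0$ fast enough. Its residual is flat and negligible. By (5.1), the entries of $\mathcal J(\bar U)$ not involving $\Phi$ differ from those of $\mathcal J(U^0)$ by $O(\epsilon^{\alpha-7/4})$, together with all the weighted derivatives. The bound on $a$ follows from (5.1), using its last estimate for $\epsilon\nabla q'$. ∎

**Lemma 5.3 (initial layer).** Put $\tau=t/\epsilon$. Let $\tilde U$ be states, with $J,\theta,P$ bounded below, such that
$$\tilde{\mathbf Y}=(\tilde\eta,\tilde u,\epsilon\tilde q,\tilde\theta)=O(1),\qquad (\epsilon\Phi_1,\Phi_2,\Phi_3)(\tilde U)=O(\epsilon^2)$$
in $C^\infty$, as functions of $(\tau,y)\in[0,1]\times\bar\Omega$. Take admissible data with $(\eta,u,\epsilon q,\theta)(0)=\tilde{\mathbf Y}(0)+O(\epsilon^2)$ in $C^\infty$. Then there is a function

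$$
U_{\rm in}=\tilde U+\epsilon^2(\eta_*,0,\theta_*)(y)+(\epsilon^3\eta_\flat,\ \epsilon q_\flat,\ \epsilon^3\theta_\flat)(t/\epsilon,y)
$$

that takes these data, satisfies the boundary conditions, and has flat residual. The profiles are bounded in $C^\infty$, and the $\flat$ profiles vanish for $\tau\ge1$. The term $\epsilon^2(\eta_*,\theta_*)$ is the initial difference in $(\eta,\theta)$. On $[0,\epsilon]$ the residual lies in $\epsilon^2\mathcal Y$.

*Proof.* For $\mathbf Y=(\eta,u,\epsilon q,\theta)$, definition (1.1) reads

$$
\begin{aligned}
&\eta_\tau=\epsilon u,&& u_\tau=-\theta P^{-1}\nabla_\eta(\epsilon q)+\epsilon\mathsf g(\eta)+\epsilon\Phi_1,\\
&(1-\beta)(\epsilon q)_\tau=\Delta_\eta\theta-P\operatorname{div}_\eta u+\Phi_2,&& \theta_\tau=\epsilon\theta P^{-1}\big(\beta(\epsilon q)_\tau+\Delta_\eta\theta+\Phi_3\big).
\end{aligned}
$$

No negative power of $\epsilon$ occurs. So, by induction, the $\tau$-derivatives at $0$ of the formal solution differ from those of $\tilde{\mathbf Y}$ by $O(\epsilon^2)$ in $C^\infty$. For derivatives of positive order of $\eta$ and $\theta$, the difference is $O(\epsilon^3)$.

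The differences for $q$ and $\theta$ vanish on $\Gamma$, by admissibility. Borel's construction, with cutoffs independent of $\epsilon$, gives the profiles.

On $[0,\epsilon]$ we then have $\Phi_1,\partial_t\Phi_2=O(\epsilon)$ and $\Phi_3=O(\epsilon^2)$, with all derivatives in $(\tau,y)$. Integrating over $[0,\epsilon]$ gives the last claim. ∎

## 6. Proof of Theorem B

**Part 1.** We have $\Phi(U^0)=O(\epsilon^2)$ in $C^\infty$, so Lemma 5.3 applies with $\tilde U=U^0$. For $t\ge\epsilon$, $\Phi(U_{\rm in})=O(\epsilon^2)$ in $C^\infty$ as a function of $(t,y)$. Thus
$$U_{\rm in}-U^0\in\epsilon^2\mathcal X,\qquad \Phi(U_{\rm in})\in\epsilon^2\mathcal Y,\qquad \partial_ta[U_{\rm in}]=O(1).$$

Apply Proposition 5.2 with $\alpha=2$ and $\varrho=\epsilon^2$. It gives $\bar U$ with
$$\|\partial_ta[\bar U]\|_{L^2_tL^\infty}\lesssim1+\varrho/\epsilon^2\lesssim1.$$
This is where the exponent $2$ is needed.

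Proposition 4.2 now gives a solution $U^\epsilon$ on $[0,T]$ with the prescribed data, and $U^\epsilon-U^0\in\epsilon^2\mathcal X$. The $L^2$ estimate follows from the definition of $\mathcal X$. Convergence in $C^1$ follows from (5.1). By the last bound in (5.1), each $Z^\nu(\eta^\epsilon-\eta^0)$ and its time derivative are $O(\epsilon^2)$ in $L^2_tL^\infty_y$. This gives the estimate in $C^k(\Gamma)$.

**Part 2.** Extend $U^0$ to a state on $[-t_0,T]$, and use $-t_0$ as the initial time. Substitute $U^0+\sum\epsilon^{2j}U_j$ into $\Phi=0$ on $[0,T]$. This gives equations $\Phi'(U^0)|_{\epsilon=0}\,U_j=f^{(j)}$, where $f^{(j)}$ depends only on earlier terms. Extend each $f^{(j)}$ smoothly so that it vanishes near $-t_0$, and solve by Proposition 4.1.

An asymptotic sum $\bar U$ is bounded in $C^\infty$, and $\Phi(\bar U)$ is negligible on $[0,T]$. Extend this residual to a negligible $f$ vanishing near $-t_0$, and apply Proposition 4.2. The result is an exact solution on $[0,T]$ with the stated expansion. Its data at $t=0$ are admissible and $2$-prepared. ∎

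## 7. Proof of Theorem C

It suffices to treat $7/4<\alpha<2$. Put $\Lambda=\epsilon^{\alpha-2}$, which tends to infinity. We call a quantity *small* if it is $O(\epsilon^c)$ for some $c>0$.

### 7.1 A radial sound wave

Let $c_s=(1-\beta)^{-1/2}$. Let $\mathsf h\not\equiv0$ be smooth, $2$-periodic, and zero near the odd integers. The function

$$
\Xi(\tau,y)=\frac{\mathsf h(c_s\tau+|y|)-\mathsf h(c_s\tau-|y|)}{|y|}
$$

is smooth, solves $\Xi_{\tau\tau}=c_s^2\Delta\Xi$, and vanishes on $\Gamma$.

Put $\mathsf a(\tau)=\partial_N\Xi_{\tau\tau}=2c_s^2\mathsf h'''(c_s\tau+1)$. This is a nonzero periodic function of mean zero. Write

$$
\mathsf a'(\tau)=4\sum_{n\in\mathbb Z}\gamma_ne^{-i\pi c_sn\tau},\qquad \gamma=\Lambda\max_n|\gamma_n| .
$$

Here $\gamma_0=0$ and $\gamma_{-n}=\bar\gamma_n$, so the maximum is attained at some $n_*>0$. Write $\gamma_{n_*}=|\gamma_{n_*}|e^{2i\vartheta}$. Replacing $\mathsf h$ by $-\mathsf h$ if necessary, we may assume $\sin\vartheta\ne0$.

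Fix a large integer $L$, on which constants may depend. Define $T$ by $e^{\gamma T}=\epsilon^{-L}$. Then $T$ is small, and $\Lambda T=O(\log(1/\epsilon))$.

The compressible equilibrium is $(y,q_\epsilon,1)$, where $1+\epsilon^2q_\epsilon=\exp(\epsilon^2(1-|y|^2)/2)$. Put

$$
\tilde U=\big(y+\epsilon^{\alpha+1}\nabla\Xi,\ \ q_\epsilon-\epsilon^{\alpha-1}\Xi_{\tau\tau},\ \ 1-\beta\epsilon^{\alpha+1}\Xi_{\tau\tau}\big),\qquad\tau=t/\epsilon .
$$

On substitution into (1.1), the terms of order $\epsilon^{\alpha-1}$ in $\Phi_1$ cancel. So do the terms of order $\epsilon^\alpha$ in $\Phi_2$ and $\Phi_3$. Hence $\Phi(\tilde U)=O(\epsilon^{\alpha+1})$, with all derivatives in $(\tau,y)$.

The data of $\tilde U$ agree with the equilibrium near $\Gamma$, so they are admissible. Apply Lemma 5.3 to these data, with $\eta_*=\theta_*=0$. Since $\epsilon^\alpha T\lesssim\epsilon^2\log(1/\epsilon)$, Proposition 5.2 then applies with $\varrho=\epsilon^2\log(1/\epsilon)$.

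Every step commutes with rotations. So the resulting $\bar U$ is radial, and its coefficient $a$ depends only on $t$. By Proposition 5.2 and (5.1),

$$
a=1+\epsilon\Lambda\,\mathsf a(t/\epsilon)+a_*,\qquad \|(\epsilon\partial_t)^ia_*\|_{L^2(0,T)}\lesssim\epsilon\log(1/\epsilon),\qquad \|G-I\|_{L^\infty}\lesssim\epsilon . \tag{7.1}
$$

Moreover $\|a-1\|_{L^\infty}$ is small. By the Cauchy–Schwarz inequality, $\epsilon^{-1}\int_0^T|(\epsilon\partial_t)^ia_*|$ is small for every $i$.

### 7.2 The linearized flow at $\bar U$

From now on we use Sections 3 and 4 with $\mu=\epsilon^2$. Their hypotheses hold at $\bar U$ for every $k$.

**Lemma 7.1.** Let $j\ge1$. Consider a flat solution of (L) at $\bar U$ whose $\zeta$ contains only spherical harmonics of degree $O(\epsilon^{-2})$. If $\mathcal F_k(t)\le C_ke^{j\gamma t}$ for all $k$, then $\mathcal N_k(t)\le C'_k\log(1/\epsilon)\,e^{j\gamma t}$ for all $k$.

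*Proof.* For $i\ge1$, the restriction on degrees gives
$$|D^i\zeta|_0=\epsilon^2|D^{i-1}\zeta_t|_0\lesssim\epsilon|D^{i-1}\zeta_t|_{-1/2}.$$
These terms contribute at most $C\epsilon\|\omega\|_{L^2}\mathcal N_k$ to $\mathcal W$, and they are absorbed in (3.4).

By (7.1), $\omega$ is at most $C\Lambda$ plus a function with small integral. Put $m_*=\sup_te^{-j\gamma t}|\zeta(t)|_0$. Then

$$
\mathcal N_k(t)\lesssim\mathcal F_k(t)+\int_0^t\omega|\zeta|_0\lesssim(1+m_*)e^{j\gamma t}. \tag{7.2}
$$

It remains to bound $m_*$.

Let $Y$ run through a real orthonormal basis of the spherical harmonics of degree $l=O(\epsilon^{-2})$. Let $\hat Y$ be the harmonic extension of $Y$, and $\varkappa=\sqrt l$. For $l\ge1$ the fields $\varkappa^{-1}\nabla\hat Y$ are orthonormal in $L^2(\Omega)$. Put
$$x_1=\int_\Gamma\zeta Y,\qquad x_2=\varkappa^{-1}\int_\Omega Gv\cdot\nabla\hat Y.$$
Testing (S) gives

$$
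x_1'=\varkappa x_2+\rho_1,\qquad x_2'=-\varkappa a x_1+\rho_2,
$$
$$
\rho_1=\int_\Gamma h_2Y+\int_\Omega(I-G)v\cdot\nabla\hat Y,\qquad \rho_2=\varkappa^{-1}\int_\Omega(R_1+f_1)\cdot\nabla\hat Y .
$$

Let $\Theta=\varkappa\int_0^t\sqrt a$ and $z=e^{i\Theta}(a^{1/4}x_1+ia^{-1/4}x_2)$. Then

$$
z'=\frac{a'}{4a}e^{2i\Theta}\,\bar z+e^{i\Theta}(a^{1/4}\rho_1+ia^{-1/4}\rho_2).
$$

Since $\mathsf a$ has mean zero and $\varkappa\lesssim1/\epsilon$,
$$|\Theta-\varkappa t|\lesssim\epsilon\Lambda+\epsilon\Lambda^2T+\epsilon^{-1}\int_0^T|a_*|,$$
which is small. So the coefficient of $\bar z$ equals
$$\Lambda\sum_n\gamma_ne^{i(2\varkappa-\pi c_sn/\epsilon)t},$$
up to an error bounded by a function, independent of $Y$, with small integral.

Let $n$ be an integer nearest to $2\epsilon\varkappa/(\pi c_s)$. The sum of all the other terms has a primitive $S=O(\epsilon\Lambda)$. Hence $\tilde z=z-S\bar z$ satisfies

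$$
\tilde z'=\Lambda\gamma_ne^{i(2\varkappa-\pi c_sn/\epsilon)t}\,\bar{\tilde z}+\rho^f+\rho^e . \tag{7.3}
$$

Here $\rho^f$ is the contribution of $f_1$, and $\rho^e$ collects the remaining terms. For $l=0$ we have $x_1'=\int_\Gamma h_2Y$, so (7.3) holds with $\tilde z=x_1$ and $n=0$.

Take $\ell^2$ norms over $Y$. Bessel's inequality and $\varkappa\|G-I\|_{L^\infty}\lesssim1$ give

$$
\|\rho^f\|_{\ell^2}\lesssim\|f_1\|,\qquad \|\rho^e\|_{\ell^2}\lesssim\omega_*(t)\big(\|X\|+|\zeta|_0\big)+|\partial_N\psi|_0,
$$

where $\omega_*\ge1$ has small integral over $[0,T]$.

Cut $[0,T]$ into $O(\log(1/\epsilon))$ intervals of length at most $1/\Lambda$. On each of them $e^{j\gamma t}$ varies by a bounded factor. By (7.2) and the Cauchy–Schwarz inequality on each interval,

$$
\int_0^Te^{-j\gamma t}\|\rho^f\|_{\ell^2}\,dt\lesssim\log(1/\epsilon),\qquad \int_0^Te^{-j\gamma t}\|\rho^e\|_{\ell^2}\,dt\lesssim\epsilon^c(1+m_*). \tag{7.4}
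$$

The propagator of (7.3) from time $t'$ to time $t$ has norm at most $e^{\gamma(t-t')}$. So Duhamel's formula gives $m_*\lesssim\log(1/\epsilon)+\epsilon^c m_*$. With (7.2), this proves the lemma. ∎

**A growing solution.** Choose an integer $l_*$ with $|2\sqrt{l_*}-\pi c_sn_*/\epsilon|=O(\epsilon)$, so that $l_*\asymp\epsilon^{-2}$. Let $Y_*$ be a basis element of degree $l_*$. Take $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. Let $V_1$ be the flat variation that solves (L) with

$$
f_1=\epsilon^{-2}\chi(t/\epsilon^2)\,l_*^{-1/2}\nabla\hat Y_*,\qquad f_2=f_3=0 .
$$

Then $f_*:=\Phi'(\bar U)V_1$ is supported in $0<t<\epsilon^2$, and every $\mathcal F_k$ is bounded. By rotational symmetry, $\zeta$ has degree $l_*$. So Lemma 7.1 applies with $j=1$, and the second integral in (7.4) is small.

For $Y=Y_*$, equation (7.3) becomes

$$
\tilde z'=\gamma e^{2i\vartheta}\,\bar{\tilde z}+(i+o(1))\,\epsilon^{-2}\chi(t/\epsilon^2)+\rho^e,
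$$

where the $O(\epsilon)$ detuning has been moved into $\rho^e$. Under the homogeneous flow, $\operatorname{Re}(e^{-i\vartheta}\tilde z)$ grows like $e^{\gamma t}$, and $\operatorname{Im}(e^{-i\vartheta}\tilde z)$ decays like $e^{-\gamma t}$. Hence
$$z=e^{\gamma t}\big(e^{i\vartheta}\sin\vartheta+o(1)\big)\qquad\text{on }[T/2,T].$$

Now $x_1=a^{-1/4}\operatorname{Re}(e^{-i\Theta}z)$ and $\Theta'\asymp1/\epsilon$. Let $\xi_1$ be the first component of $V_1$. Since $\bar U$ is radial, $\zeta$ is $\xi_1\cdot N$ times a function of $t$ that tends uniformly to $1$. So at some time $t_*\in[T-C\epsilon,T]$,

$$
\Big|\int_\Gamma(\xi_1(t_*)\cdot N)\,Y_*\Big|\ge c\,\epsilon^{-L}. \tag{7.5}
$$

### 7.3 The nonlinear solution

We solve
$$\Phi\Big(\bar U+\sum_{j\ge1}\delta^jV_j\Big)=\Phi(\bar U)+\delta f_*$$
in powers of $\delta$, with flat variations $V_j$. For $j\ge2$, $\Phi'(\bar U)V_j$ is then a linear combination of terms $\Phi^{(i)}(\bar U)(V_{j_1},\dots,V_{j_i})$, with $i\ge2$ and $j_1+\dots+j_i=j$.

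These operators commute with rotations. By the Clebsch–Gordan rule and uniqueness, $V_j$ lies in a sum of representations of $SO(3)$ of degree at most $jl_*$. So Lemma 7.1 applies to each $V_j$.

Let $\langle h\rangle_k(t)$ denote $[h]_{k,\epsilon^2}$ on $[0,t]$. Put $C_0=2n_0+3$. By Lemma 7.1 and (4.1), a source with $\langle f\rangle_k(t)\lesssim e^{j\gamma t}$ for all $k$ gives a solution with $\langle V\rangle_k(t)\lesssim\epsilon^{-C_0}e^{j\gamma t}$ for all $k$.

In these norms $\Phi^{(i)}(\bar U)$ has bounded coefficients and loses at most $\epsilon^{-8}$ in each argument. Also $\langle f_*\rangle_k\lesssim\epsilon^{-4}$. Put $C_1=C_0+16$, so that $C_0+8i\le(i-1)C_1$ for $i\ge2$. Induction on $j$ gives

$$
\langle V_j\rangle_k(t)\le C_{j,k}\,\epsilon^{-(2j-1)C_1}e^{j\gamma t}. \tag{7.6}
$$

The exponent $C_1$ is an absolute constant. In particular it does not depend on $L$.

Put $M=3C_1+5$ and $\delta=\epsilon^{L+M}$. By (7.6),
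$$\langle\delta^jV_j\rangle_k(T)\lesssim\epsilon^{C_1+j(C_1+5)}.$$
So the series has an asymptotic sum $V$, which satisfies

$$
\langle V\rangle_k(T)\lesssim\epsilon^{M-C_1},\qquad \langle V-\delta V_1\rangle_k(T)\lesssim\epsilon^{M+5},\qquad \langle V\rangle_k(\epsilon^2)\lesssim\epsilon^{L+M-C_1}. \tag{7.7}
$$

The states $\bar U+V$ are moderate and $2K$-bounded, with $\int_0^T\|a_t\|_{L^\infty}=O(\log(1/\epsilon))$. The residual $\Phi(\bar U+V)-\delta f_*$ is flat and negligible. Proposition 4.2 removes it by a negligible change of $V$, so (7.7) still holds.

Since $f_*=0$ for $t\ge\epsilon^2$, the state $U^\epsilon=\bar U+V$ is an exact solution on $[\epsilon^2,T]$. Its Taylor coefficient tends to $1$ uniformly. We take $t=\epsilon^2$ as the initial time.

*The data are $\alpha$-prepared.* They are admissible, being the data of a solution. At $t=\epsilon^2$, the values $(\eta,u,\epsilon q,\theta)$ of $U_{\rm in}$ differ from those of $U^0$ by $O(\epsilon^\alpha)$ in every $C^k$, with constants independent of $L$.

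The difference $\bar U-U_{\rm in}$ is flat, and all its derivatives $(\epsilon\partial_t)^i(\sqrt\epsilon\nabla)^j$ are bounded. By Taylor's formula in $t/\epsilon$, it is negligible on $[0,\epsilon^2]$. With (7.7), this shows that $U^\epsilon-U_{\rm in}$ contributes at most $\epsilon^2$ to the data in $C^k$, for all $k\le L/4$ and small $\epsilon$.

*The surface becomes rough.* On $\Gamma$ we have $\eta^\epsilon=\bar R(t)y+\xi$, where $\bar R\to1$. By (7.7), $\|\xi\|_{C^1}\lesssim\epsilon^{M-C_1-4}$. So the surface is a radial graph, and

$$
R^\epsilon=\bar R+\xi\cdot N+O(\|\xi\|_{C^1}^2)=\bar R+\delta\,\xi_1\cdot N+o(\epsilon^M)
$$

uniformly on $\Gamma$. By (7.5), the coefficient of $Y_*$ in $R^\epsilon(t_*)$ has modulus at least $c\,\epsilon^M$. With $s_0=M$,

$$
|R^\epsilon(t_*)|_{s_0}\ge c\,l_*^{M}\epsilon^M\ge c\,\epsilon^{-M}.
$$

For each $L$ there is therefore $\epsilon_L>0$ such that, for $\epsilon\le\epsilon_L$, the bounds on the data hold for $k\le L/4$ and
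$$T\le1/L,\qquad |a^\epsilon-1|\le1/L,\qquad |R^\epsilon(t_*)|_{s_0}\ge1/\epsilon.$$
Let $L=L(\epsilon)\to\infty$ so slowly that $\epsilon\le\epsilon_{L(\epsilon)}$. Shift time by $\epsilon^2$, and put $t_\epsilon=t_*-\epsilon^2$. This proves Theorem C. ∎
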